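# Non-hyperoctahedral categories of partitions: a classification for every colour set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mang and Weber constructed fourteen families of non-hyperoctahedral categories of two-coloured partitions. We classify all non-hyperoctahedral categories over an arbitrary set of colours. Each is described by a group together with an equivalence relation and a crossing relation on the edges of its Cayley graph, and we determine exactly which such data occur. For two conjugate colours this proves that the Mang–Weber list is complete and has no repetitions. The same method classifies all non-crossing categories over an arbitrary set of colours.

## 1. Introduction

Categories of partitions were introduced by Banica and Speicher [BS] to construct compact quantum groups. The best previous classification results known to me are the following.

* **One colour.** There are 13 non-hyperoctahedral categories [BCS, We]. Raum and Weber classified the remaining categories [RW].
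* **Two conjugate colours.** The main theorem of Mang and Weber [MW1] constructs fourteen families of non-hyperoctahedral categories $\mathcal R_Q$. In [MW2] they show that the tuple $Q$ of invariants of any non-hyperoctahedral category $\mathcal C$ occurs in their list. This gives $\mathcal C\subseteq\mathcal R_Q$, but not equality. Completeness, distinctness and generators are announced in [MW1]. I know of no published proof, and [Ma2] describes the two-coloured classification as ongoing. Complete lists are known for the non-crossing and group cases [TW], globally colourized categories [Gr], and pair partitions with neutral blocks [MW3]. For hyperoctahedral categories see [Ma1].
* **Other colour sets.** Freslon treated the block-stable non-crossing case for any colour set [Fr1], and the non-crossing case for two self-conjugate colours [Fr2]. The general non-crossing case is left open in [Fr2].

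This paper proves the following.

1. Every category of partitions can be recovered from a category that is closed under deleting blocks and is coloured by the edges of a Cayley graph (Theorem 1).
2. **For every colour set, finite or infinite, the non-hyperoctahedral categories are in explicit bijection with group-theoretic data** (Theorem 2). This includes all categories of coloured pair partitions.
3. For two conjugate colours, the classification announced by Mang and Weber holds. We also determine which of these categories are finitely generated (Theorem 3).
4. For every colour set, the non-crossing categories, including the hyperoctahedral ones, have a similar classification (Theorem 4).

These four proofs use no earlier classification result. Section 8 identifies the associated quantum groups. Hyperoctahedral categories with crossings are covered by Theorem 1 but are not classified here.

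Some ingredients have precursors. Partitions whose crossings are controlled by a graph appear in [SW]. Mang [Ma1, Ch. 3] describes the quantum groups between $U_n$ and $U_n^+$ by constructions of graph-product and crossed-product type. The cosets $H_e$ below are modelled on hyperplanes in cube complexes [Sa].

## 2. Definitions and main results

### Categories

A *colour set* is a set $A$ with an involution $a\mapsto\bar a$, which may have fixed points. For a word $w=a_1\cdots a_n$ put $\bar w=\bar a_n\cdots\bar a_1$. A *partition on $w$* is a partition of the points $1,\dots,n$ into blocks, where point $i$ has colour $a_i$. Two distinct blocks *cross* if there are $i<j<k<l$ with $i,k$ in one and $j,l$ in the other.

A *category* over $A$ is a set $\mathcal C$ of partitions that contains the empty partition and the pair on each word $a\bar a$, and is closed under:

* concatenation and cyclic rotation;
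* reflection, which takes a partition on $w$ to its mirror image on $\bar w$;
* erasing, which merges the blocks of two adjacent points of colours $a,\bar a$ and removes these two points.

This is the usual definition with all points rotated to one row; see [MW1, §4.4]. Write $\mathcal C(w)$ for the set of its partitions on $w$.

We use two derived operations. By rotating and concatenating, one can *insert* an element of $\mathcal C$ into any gap of another. One can also *glue* $p\in\mathcal C(uv)$ and $q\in\mathcal C(\bar vv')$: concatenate them and erase $v\bar v$ from the middle outwards. The result lies in $\mathcal C(uv')$.

Three partitions have names:

* $\sigma_a$ consists of two singletons on $a\bar a$;
* $\tau_a$ is the single block on $a\bar aa\bar a$;
* $\chi_{a,b}$ has the blocks $\{1,3\},\{2,4\}$ on $ab\bar a\bar b$.

A category $\mathcal C$ is *non-hyperoctahedral* if $\tau_a\in\mathcal C$ implies $\sigma_a\in\mathcal C$ for every $a$. For two conjugate colours this is the definition of [MW1]. In such a category the *type* of $a$ is $\mathsf O$ if $\sigma_a\notin\mathcal C$, is $\mathsf S$ if $\tau_a\in\mathcal C$, and is $\mathsf B$ otherwise.

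A *subpartition* is obtained by deleting some blocks together with their points. A category is *hereditary* if it is closed under taking subpartitions.

### Unfolding

A *marked group* is a quotient $\Gamma$ of $F_A=\langle A\mid a\bar a=1\rangle$ by a normal subgroup. The oriented edges of its Cayley graph form a colour set
$$E=\Gamma\times A,\qquad s(g,a)=g,\quad t(g,a)=ga,\quad \overline{(g,a)}=(ga,\bar a).$$
The group $\Gamma$ acts on $E$ on the left. A *walk* is a word $e_1\cdots e_n$ over $E$ with $t(e_i)=s(e_{i+1})$. We allow the empty walk at each vertex.

The *lift* of $w=a_1\cdots a_n$ from $g\in\Gamma$ is the walk $w^g=(g,a_1)(ga_1,a_2)\cdots$. If $p$ is a partition on $w$, its lift $p^g$ has the same blocks on the word $w^g$.

For a $\Gamma$-invariant category $\mathcal D$ over $E$, put
$$\mathcal D^\flat=\{p:\text{ the word of }p\text{ is trivial in }\Gamma\text{ and }p^1\in\mathcal D\}.$$
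This is a category over $A$. Indeed, on words trivial in $\Gamma$, lifting commutes with the four operations, except that rotation changes the starting vertex.

Conversely, a category $\mathcal C$ over $A$ has the marked group
$$\Gamma(\mathcal C)=\langle A\mid w=1\text{ whenever }\mathcal C(w)\neq\emptyset\rangle .$$
Let $\mathcal C^\sharp$ be the set of all subpartitions of lifts $p^g$, for $p\in\mathcal C$ and $g\in\Gamma(\mathcal C)$.

**Theorem 1.** *For every category $\mathcal C$, the set $\mathcal C^\sharp$ is a hereditary $\Gamma(\mathcal C)$-invariant category, and $(\mathcal C^\sharp)^\flat=\mathcal C$.*

### The classification

A *pattern* $\Pi=(\theta,\sim,\pitchfork)$ on a colour set $E$ consists of:

* an equivalence relation $\sim$ such that $e\sim f$ implies $\bar e\sim\bar f$;
* a map $\theta:E\to\{\mathsf O,\mathsf B,\mathsf S\}$, constant on classes, with $\theta(\bar e)=\theta(e)$, and with $e\sim\bar e$ whenever $\theta(e)=\mathsf S$;
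* a symmetric relation $\pitchfork$, unchanged when either argument is replaced by an equivalent or conjugate colour. We allow $e\pitchfork e$.

Patterns are ordered by inclusion of the relations and by $\mathsf O<\mathsf B<\mathsf S$.

A block is *admissible* if it is one of the following:

* a singleton of colour $e$ with $\theta(e)\ne\mathsf O$;
* a pair of colours $e,f$ with $e\sim\bar f$;
* a larger block whose colours are all equivalent and have $\theta=\mathsf S$.

A partition is *admissible* if its blocks are admissible and $e\pitchfork f$ whenever $e$ and $f$ are colours in two crossing blocks. Let $\mathcal D(\Pi)$ be the set of admissible partitions.

Define the group
$$\Lambda=\big\langle E\ \big|\ e\bar f=1\ (e\sim f),\quad e=1\ (\theta(e)\ne\mathsf O),\quad ef=fe\ (e\pitchfork f)\big\rangle .$$
It is a graph product of copies of $\mathbb Z$ and $\mathbb Z/2$. The *value* of a word over $E$ is its image in $\Lambda$. Let $\Lambda_e$ be the subgroup generated by all $f$ with $f\pitchfork e$.

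A *datum* is a marked group $\Gamma$ with a $\Gamma$-invariant pattern $\Pi$ on $E=\Gamma\times A$. It is *reduced* if it satisfies the following three conditions.

**(R1)** Every closed walk has value $1$.

Given (R1), let $\phi(g)\in\Lambda$ be the value of any walk from $1$ to $g$, and put $H_e=\phi(s(e))\Lambda_e$.

**(R2)** If $e\sim f$, then $H_e=H_f$.

**(R3)** If $e\pitchfork f$, then $H_e\cap H_f\neq\emptyset$.

If $\theta$ never takes the value $\mathsf O$, then $\Lambda$ is trivial and all three conditions hold automatically.

**Theorem 2.** *Let $A$ be any colour set.*

*(a) The map $(\Gamma,\Pi)\mapsto\mathcal D(\Pi)^\flat$ is a bijection from reduced data onto non-hyperoctahedral categories over $A$.*

*(b) Suppose a set $P$ generates a non-hyperoctahedral category. Its group $\Gamma$ is the quotient of $F_A$ by the words of the elements of $P$. Its pattern is the smallest $\Gamma$-invariant pattern for which the lifts of the elements of $P$ are admissible.*

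### Two conjugate colours

Let $A=\{\circ,\bullet\}$ with $\bar\circ=\bullet$. Count $\circ$ as $+1$ and $\bullet$ as $-1$. For a partition $p$, let $h_\alpha$ be the sum over its first $\alpha$ points, and let $\Sigma(p)$ be the total sum. The *level* of the point $\alpha$ is $\ell(\alpha)=\min(h_{\alpha-1},h_\alpha)$.

Let $\mathcal R(\theta,k,K,L,X)$ be the set of partitions $p$ such that:

* $\Sigma(p)\in k\mathbb Z$;
* all blocks have size $2$ if $\theta=\mathsf O$, and size at most $2$ if $\theta=\mathsf B$;
* for distinct points of one block, the difference of levels lies in $K$ if their colours differ, and in $L$ if their colours agree;
* for points of two crossing blocks, the difference of levels lies in $X$.

In the table, $m\geq1$, $u\geq0$, and $N$ is a possibly empty additive subsemigroup of $\{1,2,\dots\}$. "Any" means any $X\subseteq\mathbb Z$ with $X=-X=X+(K\cup L)$.

| $\theta$ | $k$ | $K$ | $L$ | $X$ | rows in [MW1] |
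|---|---|---|---|---|---|
| $\mathsf O$ | $2um$ | $m\mathbb Z$ | $m\mathbb Z$ | $\mathbb Z$ | 1 |
| $\mathsf O$ | $2um$ | $2m\mathbb Z$ | $m+2m\mathbb Z$ | $\mathbb Z$ or $\mathbb Z\setminus m\mathbb Z$ | 2, 3 |
| $\mathsf O$ | $0$ | $m\mathbb Z$ | $\emptyset$ | $\mathbb Z$ | 4 |
| $\mathsf O$ | $0$ | $\{0\}$ | $\{0\}$ or $\emptyset$ | $\mathbb Z\setminus\pm N$ | 5, 6 |
| $\mathsf O$ | $0$ | $\{0\}$ | $\emptyset$ | $\mathbb Z\setminus(\pm N\cup\{0\})$ | 7 |
| $\mathsf B$ | $um$ | $m\mathbb Z$ | $m\mathbb Z$ or $\emptyset$ | any | 8, 10 |
| $\mathsf B$ | $2um$ | $2m\mathbb Z$ | $m+2m\mathbb Z$ | any | 9 |
| $\mathsf B$ | $0$ | $\{0\}$ | $\{0\}$ or $\emptyset$ | any | 11, 12 |
| $\mathsf S$ | $um$ | $m\mathbb Z$ | $m\mathbb Z$ | any | 13 |
| $\mathsf S$ | $0$ | $\{0\}$ | $\{0\}$ | any | 14 |

These are exactly the sets $\mathcal R_Q$ of [MW1]. Their colour distance $\delta_p(\alpha,\beta)$ is congruent to $\ell(\beta)-\ell(\alpha)$ modulo $\Sigma(p)$, and their condition on block colour sums follows from the other conditions. They test only consecutive points of a block. This is equivalent, because $K=L$ is a group whenever blocks of size greater than $2$ are allowed.

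**Theorem 3.** *The table lists every non-hyperoctahedral category over $\{\circ,\bullet\}$ exactly once. Such a category is finitely generated if and only if $K\neq\{0\}$ or $X$ is finite.*

## 3. Proof of Theorem 1

**Lemma 3.1.** *For any category $\mathcal C$, we have $\mathcal C(w)\neq\emptyset$ if and only if $w=1$ in $\Gamma(\mathcal C)$.*

*Proof.* The set of words with $\mathcal C(w)\ne\emptyset$ is closed under inserting and deleting subwords $a\bar a$. It is therefore the full preimage of a subset $M$ of $F_A$. The set $M$ contains $1$, and is closed under products and inverses by concatenation and reflection. It is closed under conjugation, because $aw\bar a$ is a rotation of $w\bar aa$. So $M$ is a normal subgroup and $\Gamma(\mathcal C)=F_A/M$. ∎

**Lemma 3.2 (rerouting).** *Let $p\in\mathcal C(uvw)$, and suppose $v=v'$ in $\Gamma(\mathcal C)$. Then some $p'\in\mathcal C(uv'w)$ has among its blocks all blocks of $p$ that do not meet $v$.*

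*Proof.* By Lemma 3.1 there is $q\in\mathcal C(\bar vv')$. Rotate $p$ to the word $wuv$, glue $q$ to it, and rotate back. Blocks that do not meet $v$ are unaffected. ∎

Now put $\Gamma=\Gamma(\mathcal C)$.

**Claim.** *Let $q\in\mathcal C^\sharp(e_1\cdots e_n)$ with $n\ge1$, and let $\gamma_0e_1\gamma_1\cdots e_n\gamma_n$ be any closed walk. Then this walk carries a lift of an element of $\mathcal C$ that has $q$ as a subpartition on the displayed letters $e_i$.*

By the definition of $\mathcal C^\sharp$ and a rotation, this holds for some closed walk $e_1\delta_1\cdots e_n\delta_n$. For $i<n$ the walks $\delta_i$ and $\gamma_i$ have the same endpoints, and so do $\delta_n$ and $\gamma_n\gamma_0$. Their underlying words over $A$ are therefore equal in $\Gamma$. Apply Lemma 3.2 to each of the $n$ gaps, which leaves the blocks of $q$ intact. Lift the result from $s(e_1)$ and rotate. This proves the claim.

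The set $\mathcal C^\sharp$ is hereditary and invariant by definition. It contains the empty partition and the pairs on $e\bar e$. It is closed under rotation and reflection because the set of lifts is.

Let $q,q'\in\mathcal C^\sharp$. The Cayley graph is connected, so by the claim they are subpartitions of lifts that both start at $1$. Concatenating these lifts shows that the concatenation of $q$ and $q'$ lies in $\mathcal C^\sharp$.

Suppose $e_{i+1}=\bar e_i$ in $q$. Apply the claim with $\gamma_i$ empty, and erase these two points in the resulting lift. We obtain a lift of an element of $\mathcal C$ that has the erased version of $q$ as a subpartition. Thus $\mathcal C^\sharp$ is a category.

Clearly $\mathcal C\subseteq(\mathcal C^\sharp)^\flat$. Conversely, let $p\in(\mathcal C^\sharp)^\flat$ be non-empty. Then $p^1\in\mathcal C^\sharp$, and its word is a closed walk. The claim with all $\gamma_i$ empty gives $p\in\mathcal C$. ∎

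## 4. Hereditary non-hyperoctahedral categories

The first lemma is a standard argument; compare [TW].

**Lemma 4.1.** *If a category contains the single block on $efv$, where $e,f$ are colours and $v$ is a non-empty word, then it contains the single block on $\bar eef\bar f$, and it contains $\tau_e$.*

*Proof.* Glue the block to its reflection along $v$ and rotate. This gives the block on $\bar eef\bar f$. Glue that block to its reflection along $f\bar f$ and rotate. This gives $\tau_e$. ∎

Given a pattern, a *swap* interchanges two adjacent points whose colours are related by $\pitchfork$. Each point keeps its colour and its block.

**Lemma 4.2.** *Let $p$ be admissible, and let $I$ be an interval of its points.*

*(a) If $I$ contains a block, then some block $V\subseteq I$ can be made into an interval by swaps inside $I$, without changing the order of the other points.*

*(b) Deleting all blocks contained in $I$ does not change the value in $\Lambda$ of the word on $I$.*

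*Proof.* (a) Choose a block $V\subseteq I$ with $\max V-\min V$ minimal. By minimality, any other block with a point between $\min V$ and $\max V$ also has a point outside this range. It therefore crosses $V$. So the points of $V$ can be swapped past all intervening points.

(b) Swaps preserve values, and an admissible block has value $1$. Hence deleting $V$ preserves the value. Now use induction. ∎

**Proposition 4.3.** *The map $\Pi\mapsto\mathcal D(\Pi)$ is a bijection from patterns on $E$ onto hereditary non-hyperoctahedral categories over $E$. Its inverse is given by*
$$\theta(e)=\text{type of }e,\qquad e\sim f\iff\text{the pair on }e\bar f\text{ lies in }\mathcal D,\qquad e\pitchfork f\iff\chi_{e,f}\in\mathcal D.\tag{1}$$
*The category $\mathcal D(\Pi)$ is generated by the admissible singletons, pairs, $\tau_e$ and $\chi_{e,f}$. Moreover, $\Gamma(\mathcal D(\Pi))=\Lambda$.*

*Proof.* **Step 1: $\mathcal D(\Pi)$ is a category.** Only erasing needs checking. Erase adjacent points of colours $e,\bar e$ lying in blocks $V,V'$, and suppose the merged block is non-empty.

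If $\theta(e)=\mathsf S$, all colours in $V\cup V'$ are equivalent, so the merged block is admissible. Otherwise $V$ and $V'$ are distinct and have size at most $2$. A pair and a singleton leave a singleton with $\theta=\mathsf B$. Two pairs of colours $f,e$ and $\bar e,f'$ leave a pair with $f\sim\bar e\sim\overline{f'}$. Again the merged block is admissible.

Place the points on a circle, and suppose a third block $W$ crosses neither $V$ nor $V'$. Each of $V,V'$ then lies in a single arc of the complement of $W$. It is the same arc, since they contain adjacent points. So $W$ does not cross the merged block. All colours in $V\cup V'$ are equivalent to $e$ or $\bar e$, so the crossing condition is preserved.

The category $\mathcal D(\Pi)$ is evidently hereditary and non-hyperoctahedral, and (1) recovers $\Pi$ from it.

**Step 2: (1) defines a pattern.** Let $\mathcal D$ be hereditary and non-hyperoctahedral. The relation $\sim$ is reflexive by the definition of a category. It is symmetric by reflection, transitive by gluing, and compatible with conjugation by rotation.

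Gluing pairs lets us *recolour* any point by an equivalent colour. Hence $\theta$ and $\pitchfork$ respect $\sim$. Rotation gives $\theta(\bar e)=\theta(e)$. The partition $\chi_{e,f}$ reflects to $\chi_{f,e}$ and rotates to $\chi_{f,\bar e}$, so $\pitchfork$ is symmetric and respects conjugation.

If $\theta(e)\neq\mathsf O$, heredity puts the singleton of colour $\bar e$ in $\mathcal D$. Gluing it lets us *delete* any point of colour $e$. If $\theta(e)=\mathsf S$, deleting two points of $\tau_e$ gives the pair on $ee$, so $e\sim\bar e$. Thus (1) defines a pattern $\Pi$.

**Step 3: $\mathcal D\subseteq\mathcal D(\Pi)$.** Every block of an element of $\mathcal D$ lies in $\mathcal D$. Pairs are admissible by (1). A singleton of colour $e$, concatenated with its reflection, gives $\sigma_e$, so it is admissible. In a larger block all colours have type $\mathsf S$ by Lemma 4.1. Deleting all but two of its points shows that any two of its colours are equivalent.

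If two blocks cross, keep only these two. Delete points until two crossing pairs remain, and recolour. We obtain $\chi_{e,f}\in\mathcal D$ for a colour $e$ of one block and a colour $f$ of the other. By Step 2 the relation $\pitchfork$ then holds for all such colours.

**Step 4: $\mathcal D(\Pi)\subseteq\mathcal D$.** The admissible singletons, pairs, $\tau_e$ and $\chi_{e,f}$ lie in $\mathcal D$. We show that they generate every admissible partition.

Larger single blocks are obtained by gluing copies of $\tau_e$, deleting points and recolouring. Gluing $\chi_{\bar f,\bar e}$ to a partition on $uef$ swaps its last two points, so all swaps can be performed.

Given a non-empty admissible $p$, choose $V$ by Lemma 4.2(a), with $I$ the set of all points. By induction on the number of blocks, $p$ without $V$ is generated. Insert $V$ as an interval and undo the swaps to obtain $p$.

**Step 5: the group.** Each defining relator of $\Lambda$ carries an admissible partition. Conversely, by Lemma 4.2(b) the word of every admissible partition has value $1$. Hence $\Gamma(\mathcal D(\Pi))=\Lambda$. ∎

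## 5. Proof of Theorem 2

The lifts of $\sigma_a$ and $\tau_a$ are $\sigma_{(g,a)}$ and $\tau_{(g,a)}$. So an invariant category $\mathcal D$ is non-hyperoctahedral if and only if $\mathcal D^\flat$ is, and then $(g,a)$ and $a$ have the same type.

By Theorem 1 and Proposition 4.3, every non-hyperoctahedral $\mathcal C$ therefore equals $\mathcal D(\Pi)^\flat$, where $\Gamma=\Gamma(\mathcal C)$ and $\mathcal D(\Pi)=\mathcal C^\sharp$. The pattern $\Pi$ is invariant by (1). Part (a) now follows from the next proposition.

**Proposition 5.1.** *Let $(\Gamma,\Pi)$ be a datum, and put $\mathcal D=\mathcal D(\Pi)$ and $\mathcal C=\mathcal D^\flat$. The datum is reduced if and only if $\Gamma(\mathcal C)=\Gamma$ and $\mathcal C^\sharp=\mathcal D$.*

*Proof.* By Lemma 3.1, $\Gamma(\mathcal C)=\Gamma$ if and only if every closed walk carries an admissible partition. By Lemma 3.1 applied to $\mathcal D$, this is equivalent to (R1). Assume (R1) from now on.

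Then $\mathcal C^\sharp$ consists of the subpartitions of admissible partitions on closed walks. It is a hereditary subcategory of $\mathcal D$ with the same types. By Proposition 4.3, it equals $\mathcal D$ if and only if it contains the pair on $e\bar f$ whenever $e\sim f$, and $\chi_{e,f}$ whenever $e\pitchfork f$.

Since $e$ commutes with $\Lambda_e=\Lambda_{\bar e}$, we have
$$H_{\bar e}=H_e\,e.\tag{2}$$

**Necessity of (R2).** Suppose an admissible partition on a closed walk $e\,u\,\bar f\,v$ has the displayed $e,\bar f$ as a block. Any block that meets $v$ and is not contained in $v$ also meets $u$, so it crosses this pair. By Lemma 4.2(b), the value of $v$ lies in $\Lambda_e=\Lambda_f$. Since $v$ runs from $s(f)$ to $s(e)$, we get $H_e=H_f$.

**Necessity of (R3).** Suppose an admissible partition on a closed walk
$$e\,u_1\,f\,u_2\,\bar e\,u_3\,\bar f\,u_4$$
has $\chi_{e,f}$ as a subpartition on the displayed letters. By Lemma 4.2(b), the value of $u_1$ is the ordered product of the colours of those of its points that have type $\mathsf O$ and a partner outside $u_1$. Call such a point *near* if its partner is in $u_2$, and *far* if its partner is in $u_3$ or $u_4$.

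The pair of a near point crosses the pair $f,\bar f$, so its colour lies in $\Lambda_f$. The pair of a far point crosses the pair $e,\bar e$, so its colour lies in $\Lambda_e$. If a near point precedes a far point, their pairs cross, so their colours commute.

We may therefore move all far points to the left. Thus $u_1$ has value $yz$ with $y\in\Lambda_e$ and $z\in\Lambda_f$, and
$$\phi(s(f))=\phi(s(e))\,eyz=\phi(s(e))\,y\cdot ez .$$
Since $e\pitchfork f$, we have $ez\in\Lambda_f$. Hence $\phi(s(e))y\in H_e\cap H_f$.

**Sufficiency.** Assume (R2) and (R3). Let $q$ be the pair on $e\bar f$ with $e\sim f$, or $\chi_{e,f}$ with $e\pitchfork f$. Write its word as $e_1\cdots e_n$. Choose $c\in H_e\cap H_f$ and put $c_i=ce_1\cdots e_{i-1}$. Then $c_{n+1}=c_1$, and we read indices modulo $n$.

We have $c_i\in H_{e_i}$ for every $i$. For the pair, (2) gives $ce=cf\in H_{\bar f}$. For the crossing, $e\in\Lambda_f$ and $f\in\Lambda_e$, so (2) gives
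$$ce\in H_f,\qquad cef=cfe\in H_{\bar e},\qquad cef\bar e=cf\in H_{\bar f}.$$

Choose words $y_i$, in colours related to $e_i$ by $\pitchfork$, with $c_iy_i=\phi(s(e_i))$. In $q$, replace each letter $e_i$ by $y_ie_i\bar y_i$, and join $y_i$ to $\bar y_i$ by nested pairs. Each new pair crosses only the block of $q$ through that letter, so the resulting partition is admissible.

The cyclic gap between $e_i$ and $e_{i+1}$ has value $y_i^{-1}y_{i+1}$. On the other hand,
$$\phi(t(e_i))=c_iy_ie_i=c_{i+1}y_i,\qquad \phi(s(e_{i+1}))=c_{i+1}y_{i+1}.$$
So any walk from $t(e_i)$ to $s(e_{i+1})$ has the same value. Rotate so that $e_1$ comes first, and use Lemma 3.2 in $\mathcal D$ to replace each gap by such a walk. We obtain an admissible partition on a closed walk with $q$ as a subpartition. Thus $q\in\mathcal C^\sharp$. ∎

*Proof of Theorem 2(b).* Let $\mathcal C$ be the generated category, with datum $(\Gamma,\Pi)$. The partitions whose words are trivial in the stated quotient of $F_A$ form a category containing $P$, and hence containing $\mathcal C$. This identifies $\Gamma$.

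The lifts of $P$ are admissible for $\Pi$. If they are admissible for another invariant pattern $\Pi'$, then $\mathcal C\subseteq\mathcal D(\Pi')^\flat$. Hence $\mathcal C^\sharp\subseteq\mathcal D(\Pi')$, and (1) gives $\Pi\le\Pi'$. ∎

**Example.** Take one self-conjugate colour. The trivial group gives two categories of type $\mathsf B$ and two of type $\mathsf S$. The group $\mathbb Z/2$ gives three of type $\mathsf O$, four of type $\mathsf B$ and two of type $\mathsf S$. This recovers the known total of 13.

## 6. Proof of Theorem 3

The marked groups are $\Gamma=\mathbb Z/k\mathbb Z$ with $k\ge0$. Put $e_i=(i,\circ)$, so that $\bar e_i=(i+1,\bullet)$. An invariant pattern has constant $\theta$ and is determined by $\theta$ and the following subsets of $\mathbb Z$:
$$K=\{d:e_0\sim e_d\},\qquad L=\{d:e_0\sim\bar e_d\},\qquad X=\{d:e_0\pitchfork e_d\}.$$
The axioms of a pattern say exactly that:

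* $K$ is a subgroup containing $k$;
* $L$ is empty, or is a coset of $K$ with $L=-L$;
* $L=K$ if $\theta=\mathsf S$;
* $X=-X=X+(K\cup L)$.

So $K\cup L=m\mathbb Z$ for some $m\ge0$. Either $K=m\mathbb Z$ and $L\in\{\emptyset,K\}$, or $m\geq1$, $K=2m\mathbb Z$ and $L=m+2m\mathbb Z$.

In the lift from $0$, a point of level $i$ receives the colour $e_i$ if it is white and $\bar e_i$ if it is black. Hence $\mathcal D(\Pi)^\flat=\mathcal R(\theta,k,K,L,X)$. By Theorem 2 it remains to find the reduced data. For $\theta=\mathsf B$ or $\mathsf S$ every datum is reduced, which gives rows 8–14.

Let $\theta=\mathsf O$, and write $\Lambda_i=\Lambda_{e_i}$. Condition (R1) says that $e_0\cdots e_{k-1}=1$. Conditions (R2) and (R3) for $(e,f)$ say that a walk from $s(e)$ to $s(f)$ has value in $\Lambda_e$ and in $\Lambda_e\Lambda_f$, respectively. Both are translation invariant. By (2), (R2) is unchanged on conjugating both edges, and (R3) is unchanged on conjugating either edge.

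Let $\varepsilon_i:\Lambda\to\mathbb Z/2$ be the homomorphism counting the letters $e_j,\bar e_j$ with $j-i\in m\mathbb Z$. Then
$$\varepsilon_i\text{ vanishes on }\Lambda_j\text{ unless }i-j\in X.\tag{3}$$

**Case 1: $m\geq1$ and $K=m\mathbb Z$.** Condition (R2) for $e_0\sim e_m$ requires $e_0\cdots e_{m-1}\in\Lambda_0$. By (3) this forces $X=\mathbb Z$.

Conversely, let $X=\mathbb Z$. Then every $\Lambda_i$ equals $\Lambda$, so only (R1) is a restriction. We have $\Lambda=\mathbb Z^m$ if $L=\emptyset$, and $\Lambda=(\mathbb Z/2)^m$ if $L=K$. Condition (R1) reads $(e_0\cdots e_{m-1})^{k/m}=1$. This means $k=0$ in the first case and $2m\mid k$ in the second. These are rows 4 and 1.

**Case 2: $m\ge1$, $K=2m\mathbb Z$ and $L=m+2m\mathbb Z$.** Condition (R2) for $e_0\sim\bar e_m$ requires $e_0\cdots e_m\in\Lambda_0$. By (3), $X$ contains $1,\dots,m-1$. So $X$ is $\mathbb Z$ or $\mathbb Z\setminus m\mathbb Z$.

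For either choice, $\Lambda$ is free abelian on $e_0,\dots,e_{m-1}$, with $e_{i+m}=e_i^{-1}$. Condition (R1) holds because $2m\mid k$. We have $e_0\cdots e_m=e_1\cdots e_{m-1}\in\Lambda_0$. The translates and conjugates of $e_0\sim\bar e_m$ generate $\sim$, so (R2) holds. Condition (R3) holds because $\Lambda_i\Lambda_j=\Lambda$ whenever $j-i\in X$. These are rows 2 and 3.

**Case 3: $m=0$.** Here $k=0$, so (R1) holds. If $L=\emptyset$, then (R2) is trivial. If $L=\{0\}$, it says that $e_0\in\Lambda_0$, which by (3) is equivalent to $0\in X$.

Put $N=\{d\geq1:d\notin X\}$. Condition (R3) says that
$$e_0\cdots e_{d-1}\in\Lambda_0\Lambda_d\quad\text{for all positive }d\in X.\tag{4}$$
If $a,b\in N$ and $d=a+b\in X$, then $\varepsilon_a$ vanishes on $\Lambda_0\Lambda_d$ but not on $e_0\cdots e_{d-1}$. So (4) forces $N$ to be a semigroup.

Conversely, suppose $N$ is a semigroup. If $i\in N\cup\{0\}$, $j\in X$ and $i<j$, then $j-i\in X$. Consider the factors $e_i$ in (4) with $i\in N\cup\{0\}$. Each lies in $\Lambda_d$ and commutes with every later factor $e_j$ with $j\in X$. All remaining factors have their index in $X$ and lie in $\Lambda_0$. Moving them to the left proves (4). These are rows 5–7.

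**Finite generation.** Suppose $K\ne\{0\}$ or $X$ is finite, so that $X$ is a finite union of cosets of $K$. Choose the following finitely many elements of the category:

* $\sigma_\circ$ and $\tau_\circ$, when present;
* an element with total sum $k$;
* elements whose lifts contain pairs witnessing a generator of $K$ and, if $L\neq\emptyset$, an element of $L$;
* elements whose lifts contain crossings witnessing each coset in $X$.

They generate a non-hyperoctahedral category, which has the same datum by Theorem 2(b).

If $K=\{0\}$ and $X$ is infinite, the lifts of any finite subset remain admissible when $X$ is replaced by a suitable finite symmetric subset. By Theorem 2(b), no finite subset generates. ∎

## 7. Non-crossing categories over any colour set

A category is *non-crossing* if none of its partitions has crossing blocks. In this section hyperoctahedral categories are allowed.

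A *block system* $\mathfrak B$ on a colour set $E$ consists of:

* a decomposition $E=E'\sqcup E''$ into conjugation-invariant sets;
* a pattern on $E'$ with empty $\pitchfork$ and with $\theta$ taking only the values $\mathsf O,\mathsf B$;
* a groupoid $\mathcal G$ with a map from $E''$ to its arrows, sending conjugates to inverses, such that every arrow is a non-empty product of elements of $E''$.

The groupoid is taken up to isomorphism compatible with this map, and arrows are composed from left to right.

A non-empty word is *allowed* if it is the word of an admissible block over $E'$, or a composable word over $E''$ whose product is an identity arrow. Let $\mathcal D(\mathfrak B)$ be the set of non-crossing partitions all of whose blocks have allowed words.

The next proposition is in substance Freslon's description of the block-stable case [Fr1]. We prove it in the form we need.

**Proposition 7.1.** *The map $\mathfrak B\mapsto\mathcal D(\mathfrak B)$ is a bijection onto the hereditary non-crossing categories over $E$.*

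*Proof.* Erasing creates no crossing, by Step 1 of Proposition 4.3. Up to rotation, it either cancels $e\bar e$ in one block or merges blocks on $ue$ and $\bar ev$ into a block on $uv$. These operations, as well as rotation and reflection, turn allowed words into allowed or empty words. So $\mathcal D(\mathfrak B)$ is a hereditary category.

This category determines $\mathfrak B$. The set $E''$ consists of the $e$ with $\tau_e\in\mathcal D(\mathfrak B)$, and (1) gives the pattern on $E'$. Two colours $e,f\in E''$ have the same source exactly when $e\bar ef\bar f$ is allowed. The allowed words then give all relations of $\mathcal G$.

Conversely, let $\mathcal D$ be hereditary and non-crossing. Let $\mathcal W$ be the set of words whose single block lies in $\mathcal D$. By heredity and insertion, $\mathcal D$ consists of all non-crossing partitions with block words in $\mathcal W$. Put $E''=\{e:\tau_e\in\mathcal D\}$ and $E'=E\setminus E''$. Proposition 4.3 describes the restriction of $\mathcal D$ to $E'$.

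On $E''$ write $e\approx f$ if $e\bar ef\bar f\in\mathcal W$. This is an equivalence relation, by rotation and gluing. Let $Y$ be the graph whose vertices are its classes, with an edge $e$ from the class of $e$ to the class of $\bar e$. Gluing the block on $f\bar fe\bar e$ gives
$$ev\in\mathcal W,\ f\approx e\ \Longrightarrow\ f\bar fev\in\mathcal W.\tag{5}$$

Suppose a word in $\mathcal W$ contains some $e\in E''$. After a rotation, lengthen it by (5) with $f=e$, and apply Lemma 4.1 to all rotations of the result. This shows that all letters of the original word lie in $E''$ and that it is a closed walk in $Y$.

Consider these closed walks together with the empty ones. They are stable under rotation and reversal. They are stable under deleting backtracks $f\bar f$ by erasing, and under inserting them by (5). They are also stable under concatenation at a common vertex: if $ev,fv'\in\mathcal W$ and $e\approx f$, glue the block on $evf\bar f$ to the block on $fv'$.

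They therefore form a conjugation-invariant family of subgroups of the vertex groups in the groupoid of walks in $Y$ modulo backtracks. The quotient groupoid is the required $\mathcal G$. ∎

For a block system let $\Lambda=\langle E\mid w=1\text{ for all allowed }w\rangle$. Non-crossing partitions are built from their blocks by insertion, so $\Lambda=\Gamma(\mathcal D(\mathfrak B))$. For $E=\Gamma\times A$, define (R1) and $\phi$ using this group.

**Theorem 4.** *Let $A$ be any colour set. Consider pairs $(\Gamma,\mathfrak B)$, where $\Gamma$ is a marked group and $\mathfrak B$ is a block system on $\Gamma\times A$ whose set of allowed words is $\Gamma$-invariant. Require (R1) and*

**(N)** *$\phi(t(e_i))=\phi(s(e_{i+1}))$ for every allowed word $e_1\cdots e_n$ and every $i$ modulo $n$.*

*Then $(\Gamma,\mathfrak B)\mapsto\mathcal D(\mathfrak B)^\flat$ is a bijection from these pairs onto the non-crossing categories over $A$.*

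*Proof.* Both $\sharp$ and $\flat$ preserve the non-crossing property. Put $\mathcal D=\mathcal D(\mathfrak B)$ and $\mathcal C=\mathcal D^\flat$. By Theorem 1 and Proposition 7.1, it suffices to show that (R1) and (N) hold exactly when $\Gamma(\mathcal C)=\Gamma$ and $\mathcal C^\sharp=\mathcal D$.

As in Proposition 5.1, the first equality is equivalent to (R1). Given (R1), the second holds exactly when every allowed block occurs in a partition of $\mathcal D$ on a closed walk.

If a block occurs in this way, each cyclic gap between its points is a union of blocks and so has value $1$. This is (N). Conversely, given (N), Lemma 3.2 in $\mathcal D$ replaces the empty gaps of an allowed block by walks from $t(e_i)$ to $s(e_{i+1})$. The block then occurs on a closed walk. ∎

## 8. The quantum groups

Fix $n\ge1$. For a partition $p$ on $r$ points, let $\xi_p\in(\mathbb C^n)^{\otimes r}$ be the sum of the basis tensors whose indices are constant on blocks.

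We use Tannaka–Krein duality in the following form [Fr1, §3.2]. A category $\mathcal C$ determines a unique compact quantum group with a generating family of $n$-dimensional unitary representations $u^a$, where $u^{\bar a}=\overline{u^a}$, such that the fixed vectors of $u^{\otimes w}$ are spanned by the $\xi_p$ with $p\in\mathcal C(w)$. Its Hopf $*$-algebra $\mathcal O_n(\mathcal C)$ is universal for such unitary matrices fixing $\xi_p$ for all $p$ in a generating set of $\mathcal C$.

Let $v^e$ be the corresponding matrices for $\mathcal C^\sharp$. The group $\Gamma=\Gamma(\mathcal C)$ permutes them. Form the crossed product $\mathcal O_n(\mathcal C^\sharp)\rtimes\Gamma$, with group-like unitaries $z_g$ satisfying $z_gv^e_{ij}z_g^*=v^{ge}_{ij}$. It is again the Hopf $*$-algebra of a compact quantum group [Wa].

**Corollary 8.1.** *For every category $\mathcal C$, the map $u^a_{ij}\mapsto v^{(1,a)}_{ij}z_a$ embeds $\mathcal O_n(\mathcal C)$ as a Hopf $*$-subalgebra of $\mathcal O_n(\mathcal C^\sharp)\rtimes\Gamma$.*

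*Proof.* The matrices $v^{(1,a)}z_a$ are unitary representations, compatible with conjugation of colours. Their tensor product along a word $w$ is $v^{\otimes w^1}z_w$. The crossed product is $\Gamma$-graded, so this has no non-zero fixed vector unless $w=1$ in $\Gamma$. If $w=1$, its fixed vectors are spanned by the $\xi_q$ with $q\in\mathcal C^\sharp(w^1)$. By Theorem 1 these are the $\xi_p$ with $p\in\mathcal C(w)$. Uniqueness gives the result. ∎

When $\mathcal C$ is non-hyperoctahedral, the generators in Proposition 4.3 give the defining relations of $\mathcal O_n(\mathcal C^\sharp)$:

* $v^e=v^f$ if $e\sim f$;
* $v^e$ fixes $(1,\dots,1)$ if $e$ has type $\mathsf B$, and is a magic unitary if $e$ has type $\mathsf S$;
* the entries of $v^e$ commute with those of $v^f$ if $e\pitchfork f$.

This is a graph product of copies of $O_n^+$, $U_n^+$, their bistochastic versions and $S_n^+$. A factor is replaced by its classical version when $e\pitchfork e$. Corollary 8.1 thus constructs every non-hyperoctahedral partition quantum group from these ten factors and one discrete group.

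## References

* [BCS] T. Banica, S. Curran, R. Speicher, *Classification results for easy quantum groups*, Pacific J. Math. 247 (2010).
* [BS] T. Banica, R. Speicher, *Liberation of orthogonal Lie groups*, Adv. Math. 222 (2009).
* [Fr1] A. Freslon, *On the partition approach to Schur–Weyl duality and free quantum groups*, Transform. Groups 22 (2017); arXiv:1409.1346.
* [Fr2] A. Freslon, *On two-coloured noncrossing partition quantum groups*, Trans. Amer. Math. Soc. 372 (2019); arXiv:1708.01042.
* [Gr] D. Gromada, *Classification of globally colorized categories of partitions*, arXiv:1805.10800.
* [Ma1] A. Mang, *Classification and homological invariants of compact quantum groups of combinatorial type*, dissertation, Saarland University, 2022.
* [Ma2] A. Mang, *First cohomology with trivial coefficients of all unitary easy quantum group duals*, SIGMA 20 (2024), 082.
* [MW1] A. Mang, M. Weber, *Non-hyperoctahedral categories of two-colored partitions, Part I: New categories*, J. Algebraic Combin. (2021); arXiv:1907.11417. Numbering refers to the arXiv version.
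* [MW2] A. Mang, M. Weber, *Non-hyperoctahedral categories of two-colored partitions, Part II: All possible parameter values*, Appl. Categ. Structures 29 (2021), 951–982.
* [MW3] A. Mang, M. Weber, *Categories of two-colored pair partitions*, Part I, Ramanujan J. 53 (2020); Part II, J. Combin. Theory Ser. A 180 (2021).
* [RW] S. Raum, M. Weber, *The full classification of orthogonal easy quantum groups*, Comm. Math. Phys. 341 (2016).
* [Sa] M. Sageev, *Ends of group pairs and non-positively curved cube complexes*, Proc. London Math. Soc. 71 (1995).
* [SW] R. Speicher, M. Weber, *Quantum groups with partial commutation relations*, Indiana Univ. Math. J. 68 (2019).
* [TW] P. Tarrago, M. Weber, *The classification of tensor categories of two-colored noncrossing partitions*, J. Combin. Theory Ser. A 154 (2018).
* [Wa] S. Wang, *Tensor products and crossed products of compact quantum groups*, Proc. London Math. Soc. 71 (1995).
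* [We] M. Weber, *On the classification of easy quantum groups*, Adv. Math. 245 (2013).
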